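# A short proof of the Jung–Lew blow-up theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung and Lew determined the spectrum of the stiffness matrix $RR^{\top}$ of an arbitrary blow-up of a framework. We show that the rigidity matrix $R$ itself becomes block diagonal after an orthogonal change of bases. The proof consists of one bilinear identity and one substitution, and it uses no lemmas. It gives their theorem at full strength, together with their companion theorem on $R^{\top}R$.

## 1. The theorem and earlier work

Let $G=(V,E)$ be a finite simple graph, and let $p:V\to\mathbb R^d$ and $a:V\to\{1,2,\dots\}$ be arbitrary maps. Put
$$d_{uv}=\frac{p(u)-p(v)}{\|p(u)-p(v)\|},$$
with $d_{uv}=0$ if $p(u)=p(v)$. We use the following matrices from [5].

- The *rigidity matrix* $R=R(G,p)$ has a block of $d$ rows for each vertex and a column for each edge. Column $uv$ has $d_{uv}$ in block $u$, has $d_{vu}$ in block $v$, and is zero elsewhere.
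- The *weighted rigidity matrix* $R_a$ is defined in the same way, with $\sqrt{a(v)}\,d_{uv}$ in block $u$ and $\sqrt{a(u)}\,d_{vu}$ in block $v$.
- The *local matrix* $R_a^v$ has $d$ rows, and one column $\sqrt{a(u)}\,d_{vu}$ for each neighbour $u$ of $v$.

The *blow-up* $G^{(a)}$ has vertices $(v,i)$ for $v\in V$ and $1\le i\le a(v)$. Vertices $(u,i)$ and $(v,j)$ are adjacent exactly when $uv\in E$. Put $p^{(a)}(v,i)=p(v)$ and $\widehat R=R(G^{(a)},p^{(a)})$. The corresponding *stiffness matrices* are
$$\widehat L=\widehat R\widehat R^{\top},\qquad L_a=R_aR_a^{\top},\qquad L_a^v=R_a^v(R_a^v)^{\top}.$$
Spectra are multisets, and $S^{[k]}$ denotes $k$ copies of $S$. The main theorem of [5] is the following.

**Theorem A** (Jung–Lew [5, Theorem 1.1]).
$$\operatorname{Spec}(\widehat L)=\operatorname{Spec}(L_a)\ \cup\ \bigcup_{v\in V}\operatorname{Spec}(L_a^v)^{[a(v)-1]}.$$

For complete $G$ and constant $a$, it settled a conjecture of Lew, Nevo, Peled and Raz [6, Conjecture 6.3].

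**Earlier proofs.** The only proof of Theorem A that I know of is the original one [5, Section 3]. It first derives a formula for the action of a weighted stiffness matrix. It then constructs two kinds of embeddings, shows that their images form a direct sum of full dimension, and checks an intertwining relation for each kind.

The analogue for the ordinary graph Laplacian is older. It is contained in the work of Cardoso, de Freitas, Martins and Robbiano [1], which extends a lemma of Fiedler [3]. See also [7] for balanced blow-ups, [9] for an approach by Schur complements, and [2, Lemma 2.8] for a recent proof by invariant subspaces.

**What is new.** We prove a stronger statement, which turns out to be easier. Below, $\oplus$ denotes the block diagonal sum of rectangular matrices.

**Theorem B.** *Let $N=\sum_{uv\in E}(a(u)-1)(a(v)-1)$, and let $B$ be the matrix*
$$R_a\ \oplus\ \bigoplus_{v\in V}\,(R_a^v)^{\oplus(a(v)-1)}$$
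*with $N$ zero columns appended. Then $\widehat R=PBQ^{\top}$ for some orthogonal matrices $P$ and $Q$.*

If $v$ is isolated, then $R_a^v$ has no columns, and each copy of it contributes $d$ zero rows.

Separating the constant vector on the copies of a vertex from the vectors of sum zero is a classical idea, used in [1, 2, 5]. The new step is to change basis on the *edges* too, by identity (1) below. The matrices $R_a$ and $R_a^v$ then appear exactly as they are defined, and no stiffness matrix has to be computed.

Section 2 is the complete proof of Theorems A and B. The later sections are supplements.

## 2. The proof

**Proof of Theorem B.** For each vertex $v$ let $W_v=\mathbb R^{a(v)}$, and write $\sigma(x)$ for the sum of the coordinates of a vector $x$. Order the two ends of each edge of $G$ arbitrarily. Identify the edge $\{(u,i),(v,j)\}$ with $e_i\otimes e_j\in W_u\otimes W_v$, and the row block of $(v,j)$ with $e_j\otimes\mathbb R^d\subseteq W_v\otimes\mathbb R^d$. Then $\widehat R$ maps $\bigoplus_{uv\in E}W_u\otimes W_v$ to $\bigoplus_{v\in V}W_v\otimes\mathbb R^d$, and
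$$\widehat R(x\otimes y)=\sigma(y)\,x\otimes d_{uv}+\sigma(x)\,y\otimes d_{vu}\qquad(x\in W_u,\ y\in W_v).\tag{1}$$
Indeed, both sides are bilinear, and for standard basis vectors this is the definition of $\widehat R$.

In each $W_v$, choose an orthonormal basis $v_1,\dots,v_{a(v)}$ with $v_1=(1,\dots,1)/\sqrt{a(v)}$. Then $\sigma(v_1)=\sqrt{a(v)}$, and $\sigma(v_j)=0$ for $j\ge2$. Tensor products of orthonormal bases are orthonormal. In the resulting bases, (1) says that the columns of $\widehat R$ are as follows, where $uv\in E$ and $i,j\ge2$:
$$\begin{aligned}
u_1\otimes v_1&\ \longmapsto\ \sqrt{a(v)}\;u_1\otimes d_{uv}+\sqrt{a(u)}\;v_1\otimes d_{vu},\\
u_i\otimes v_1&\ \longmapsto\ \sqrt{a(v)}\;u_i\otimes d_{uv},\\
u_1\otimes v_j&\ \longmapsto\ \sqrt{a(u)}\;v_j\otimes d_{vu},\\
u_i\otimes v_j&\ \longmapsto\ 0.
\end{aligned}$$
The first line is the definition of $R_a$, on the row blocks $w_1\otimes\mathbb R^d$ for $w\in V$. The middle two lines are the definition of $R_a^w$, once on each remaining row block $w_k\otimes\mathbb R^d$ with $2\le k\le a(w)$. The last line gives $N$ zero columns. So the matrix of $\widehat R$ in these bases is $B$. ∎

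**Proof of Theorem A.** By Theorem B, $\widehat L=P(BB^{\top})P^{\top}$, and
$$BB^{\top}=L_a\oplus\bigoplus_{v\in V}(L_a^v)^{\oplus(a(v)-1)}.\qquad∎$$

## 3. Comparison with the original proof

The proof in [5] has four steps. None of them is used above.

| Step in [5] | In Section 2 |
|---|---|
| Lemma 3.1: the action of a weighted stiffness matrix | Not needed, since only the definitions of the rigidity matrices are used |
| Claim 3.2: independence of the subspaces and a dimension count | Not needed, since we work with a basis from the start |
| Claim 3.3: an intertwining computation for $L_a$ | One substitution in (1) |
| Claim 3.4: an intertwining computation for $L_a^v$, by cases | The same substitution |

Jung and Lew also determine the spectrum of the *lower* stiffness matrix $\widehat R^{\top}\widehat R$. For this they compare kernel dimensions and carry out a separate double count. Here the result is immediate from $\widehat R^{\top}\widehat R=Q(B^{\top}B)Q^{\top}$.

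**Corollary C** ([5, Theorem 2.8]).
$$\operatorname{Spec}(\widehat R^{\top}\widehat R)=\operatorname{Spec}(R_a^{\top}R_a)\ \cup\ \bigcup_{v\in V}\operatorname{Spec}\big((R_a^v)^{\top}R_a^v\big)^{[a(v)-1]}\ \cup\ \{0\}^{[N]}.$$

**Example.** Let $G$ be a single edge $uv$, with $d=1$, $d_{uv}=1$, $a(u)=m$ and $a(v)=n$. Then $\widehat R$ is an oriented incidence matrix of $K_{m,n}$. The blocks of $B$ are the column $(\sqrt n,-\sqrt m)^{\top}$, then $m-1$ copies of $(\sqrt n)$, then $n-1$ copies of $(-\sqrt m)$. This gives the familiar Laplacian spectrum $\{0,m+n\}\cup\{n\}^{[m-1]}\cup\{m\}^{[n-1]}$. The $(m-1)(n-1)$ zero columns correspond to the cycle space.

## 4. A second proof, with no change of basis

Theorem A can also be proved without separating constant and zero-sum vectors at all. The following argument uses the classical trace method and is independent of Section 2.

View $\widehat L$ and $L_a$ as matrices of $d\times d$ blocks. By the definitions, the diagonal block of $L_a$ at $v$ and that of $\widehat L$ at each copy of $v$ both equal $\sum_{u\sim v}a(u)\,d_{vu}d_{vu}^{\top}=L_a^v$. For an edge $uv$, the block of $\widehat L$ at each pair $((u,i),(v,j))$ is $d_{uv}d_{vu}^{\top}$. The block of $L_a$ at $(u,v)$ is $\sqrt{a(u)a(v)}$ times this. All other blocks vanish.

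For $k\ge1$, expand $\operatorname{tr}\widehat L^{\,k}$ and $\operatorname{tr}(L_a)^k$ over closed walks of length $k$, in which each step either stays put or moves along an edge. Group the walks in $G^{(a)}$ by their projections to $G$.

To lift a nonconstant closed walk in $G$ to a closed walk in $G^{(a)}$, choose a copy of $v$ freely for each move $u\to v$. The walk enters each vertex as often as it leaves it, so the number of lifts is
$$\prod_{\text{moves }u\to v}a(v)=\prod_{\text{moves }u\to v}\sqrt{a(u)a(v)}.$$
This is exactly the extra factor that the walk carries in $L_a$, so it contributes equally to the two traces. The constant walk at $v$ has $a(v)$ lifts and carries no extra factor. Therefore
$$\operatorname{tr}\widehat L^{\,k}=\operatorname{tr}(L_a)^k+\sum_{v\in V}(a(v)-1)\operatorname{tr}(L_a^v)^k.$$
The two multisets in Theorem A thus have the same power sums. Both have size $d\sum_v a(v)$, so they are equal by Newton's identities. ∎

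## 5. The application to complete bipartite graphs

Put $r=\binom{d+1}{2}$ and $M=\binom{d+2}{2}$, and let $\lambda_k$ denote the $k$-th smallest eigenvalue. The *$d$-dimensional algebraic connectivity* of Jordán and Tanigawa [4] is $a_d(G)=\sup_p\lambda_{r+1}(RR^{\top})$. For completeness we derive the principal application of Theorem A. We follow the strategy of [5], replacing its scaling lemmas by a substitution in the Rayleigh quotient.

As in [5], this application uses the theorem of Whiteley [10] and Raymond [8]: *if $n,m\ge d+1$, $n+m\ge M$, and the coordinates of $p$ are algebraically independent over $\mathbb Q$, then $R(K_{n,m},p)$ has rank $d(n+m)-r$.*

**Corollary D** ([5, Theorem 1.4]). *For each $d\ge1$ there is $c_d>0$ such that $a_d(K_{n,m})\ge c_d\min\{n,m\}$ whenever $n,m\ge d+1$ and $n+m\ge M$.*

**Proof.** Let $G=K_{n_0,m_0}$, where $n_0=\min\{n,M\}$ and $m_0=\min\{m,M\}$. Then $n_0,m_0\ge d+1$ and $n_0+m_0\ge M$. For each of these finitely many graphs, fix a map $p$ with algebraically independent coordinates. Write $L$ and $L^v$ for the matrices $L_a$ and $L_a^v$ with $a\equiv1$.

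The quoted theorem gives $\lambda_{r+1}(L)>0$. The edge directions at each vertex span $\mathbb R^d$, so $\lambda_1(L^v)>0$ for all $v$. Let $b>0$ be the least of all these numbers. It depends only on $d$.

Write $K_{n,m}=G^{(a)}$ with $a$ as even as possible on each side, and put $s=n/n_0\ge1$ and $t=m/m_0\ge1$. The values of $a$ lie in $[s/2,2s]$ on one side and in $[t/2,2t]$ on the other. Hence
$$h:=\frac{\min_{uv\in E}a(u)a(v)}{\max_w a(w)}\ \ge\ \frac{\min\{s,t\}}8\ \ge\ \frac{\min\{n,m\}}{8M}.$$

The substitution $x_v=\sqrt{a(v)}\,z_v$ gives $(R_a^{\top}x)_{uv}=\sqrt{a(u)a(v)}\,(R^{\top}z)_{uv}$. So the Rayleigh quotient of $L_a$ at $x$ is at least $h$ times that of $L$ at $z$. By the Courant–Fischer theorem, $\lambda_{r+1}(L_a)\ge hb$. Also $a(u)\ge h$ for every $u$, so $L_a^v\succeq hL^v\succeq hbI$.

By Theorem A, at most $r$ eigenvalues of $\widehat L$ are smaller than $hb$. Thus $a_d(K_{n,m})\ge hb$, and we may take $c_d=b/(8M)$. ∎
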